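# An elementary proof of the Breuillard–Varjú theorem on Bernoulli convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuillard and Varjú proved that if the Bernoulli convolution $\mu_\lambda$, with $\lambda\in(1/2,1)$, has dimension less than one, then $\lambda$ is extremely well approximated by roots of $\{-1,0,1\}$-polynomials that have the same property. We give a short proof of the known stronger statement that $\lambda$ is itself such a root. The proof uses no entropy and no Diophantine estimates. It consists of a random colouring argument, a pigeonhole step and the Littlewood–Offord inequality.

## 1. Introduction

Let $\lambda\in(1/2,1)$ and let $\xi_0,\xi_1,\dots$ be independent fair signs. The Bernoulli convolution $\mu_\lambda$ is the law of
$$X=\sum_{j\ge0}\xi_j\lambda^j .$$
Write $B(x,r)=(x-r,x+r)$. As in [BV], $\dim\mu_\lambda$ is the number in $[0,1]$ such that
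$$\lim_{r\to0}\frac{\log\mu_\lambda(B(x,r))}{\log r}=\dim\mu_\lambda\qquad\text{for $\mu_\lambda$-almost every }x. \tag{1}$$
This number exists by [FH, Theorem 2.8].

Let $\mathcal P_d$ be the set of non-zero polynomials of degree at most $d$ with coefficients in $\{-1,0,1\}$, and put
$$E_{d,\alpha}=\{\eta\in(1/2,1):\ \dim\mu_\eta<\alpha\text{ and }P(\eta)=0\text{ for some }P\in\mathcal P_d\}.$$
The following is the main theorem of [BV]. In its statement, $\log^{(a)}$ and $\exp^{(a)}$ are $a$-fold iterates in base $2$. Elsewhere our logarithms are natural.

**Theorem 1 (Breuillard–Varjú).** *Let $\lambda\in(1/2,1)$ satisfy $\dim\mu_\lambda<1$. For every $\varepsilon>0$ there is $A>0$ such that, for every sufficiently large integer $d_0$, there are an integer*
$$d\in\big[d_0,\ \exp^{(5)}(\log^{(5)}(d_0)+A)\big]$$
*and a number $\eta\in E_{d,\,\dim\mu_\lambda+\varepsilon}$ with $|\lambda-\eta|\le\exp(-d^{\log^{(3)}d})$.*

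Call $\lambda$ *free* if it is not a root of any polynomial in $\bigcup_d\mathcal P_d$. Equivalently, for every $n$ the $2^n$ sums $\sum_{j<n}\pm\lambda^j$ are distinct. We prove the following.

**Theorem 2.** *If $\lambda\in(1/2,1)$ is free, then $\dim\mu_\lambda=1$.*

*Proof of Theorem 1 from Theorem 2.* If $\dim\mu_\lambda<1$, then $\lambda$ is a root of a polynomial in $\mathcal P_{d_1}$ for some $d_1$. Hence $\lambda\in E_{d,\,\dim\mu_\lambda+\varepsilon}$ for all $d\ge d_1$ and all $\varepsilon>0$. Take $A=1$, $d=d_0$ and $\eta=\lambda$. ∎

### Previous proofs

The proof in [BV] uses Hochman's theorems [Ho], Varjú's quantitative theorem on entropy growth under convolution [V1], an effective Bézout identity and Mahler's root separation bound.

Theorem 2 is due to Hochman [Ho] for algebraic $\lambda$ and to Varjú [V2] for transcendental $\lambda$. Varjú's proof relies on Theorem 1, so it does not give a new proof of that theorem.

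In 2026, OpenAI [O] and, independently, Kittle and Kogler [KK2] proved the exact overlaps conjecture for all self-similar measures on the line. Their result contains Theorem 2, and so gives a different route to Theorem 1. Rapaport [R] simplified the argument of [O] for homogeneous systems and extended it to diagonal self-affine measures. These proofs have three steps.

1. The set $\{\sum_{j<n}\pm\lambda^j\}$ has small iterated sumsets. This forces it to contain many disjoint pairs of nearby points, counted over all fine scales. In [KK2], local variance takes the place of pairs.
2. Disjoint blocks of digits, of very different lengths, bring an unbounded number of these pairs to a single scale.
3. This is incompatible with dimension less than one.

The work lies in steps 1 and 3, and both remain when the proofs are specialised to Bernoulli convolutions.

| | Step 1 | Step 3 |
|---|---|---|
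| [O] | Entropy chain rule along randomly perturbed nested partitions (Lemma 3.2) | Averaged entropy, a uniform non-saturation lemma and a two-point entropy gain |
| [KK2] | Poisson partitions, a Margulis–Russo formula and a cumulative entropy inequality (Theorem 1.3) | The variance summation method of [KK1] |
| [R] | Entropy along deterministic adapted partitions (Theorem 3.4) | An entropy increase result quoted from earlier work (Proposition 3.3) |
| This paper | One random experiment and Jensen's inequality | Sperner's theorem and Chebyshev's inequality |

Kittle and Kogler also report supplementary documents with self-contained proofs of Hochman's theorem (8 pages), Varjú's theorem (10 pages) and their general theorem (16 pages). We know these documents only from their description in [KK2].

### What is new

Theorem 2 is not new, and the three-step plan is that of [O] and [KK2]. Our contribution is a new and much shorter proof of each of the two hard steps.

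* **Step 1 (Lemma 3).** A maximum matching meets every edge of its graph. Using only this fact, we treat all scales at once in a single random experiment. No sequence of refining partitions is needed. Section 5 shows that the same argument gives the weighted inequality used in [O], so the saving does not come from restricting to Bernoulli convolutions.
* **Step 3 (Section 4).** We apply the Littlewood–Offord inequality to the pairs and read off the local dimension (1) directly. This replaces the entropy calculus, non-saturation and entropy increase.

Apart from (1), which is needed to state the theorems, we use only the inequalities of Jensen and Chebyshev, Fatou's lemma and Sperner's theorem [S]. The last says that a family of subsets of an $m$-element set, none containing another, has at most $\binom m{\lfloor m/2\rfloor}$ members.

Several other ideas are borrowed. The random experiment is modelled on the probabilistic proof of Hansel's lemma on bipartite coverings [Ha]; see also [A]. The observation that cancellation in a sum requires two exceptional summands, which is quadratically unlikely, also drives [O, Lemma 3.2]. Decomposition into fair two-point measures goes back to [V1]. Accumulating independent contributions at one scale is the principle of variance summation [KK1]. The final telescoping over scales is in the spirit of [HS].

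### Notation

Fix $\lambda\in(1/2,1)$. Since $2\lambda>1$, we can fix an integer $q\ge2$ with
$$(2\lambda)^q\ge e^2(q+1). \tag{2}$$
Put $C=q^2\big(2+\log(2q+1)\big)$.

For $k\in\mathbb Z$, a *$k$-pair* is a set $\{a,b\}\subset\mathbb R$ with
$$\lambda^k\le|a-b|\le2q\lambda^k .$$
For a finite non-empty set $F\subset\mathbb R$, let $p_k(F)$ be the largest proportion of $F$ that can be covered by disjoint $k$-pairs contained in $F$. Only finitely many of the numbers $p_k(F)$ are non-zero, and
$$p_{k+s}(\lambda^sF)=p_k(F)\qquad(s\in\mathbb Z). \tag{3}$$
We write $\Sigma_qF=\{x_1+\dots+x_q:\ x_i\in F\}$.

## 2. Small sumsets force many pairs

**Lemma 3.** *Let $K\in\mathbb Z$. Let $F\subset\mathbb R$ be a finite non-empty set, partitioned into at most $L$ cells of diameter at most $\lambda^K$. Then*
$$C\sum_{k\ge K}p_k(F)\ \ge\ \log\frac{|F|^q}{L^q\,|\Sigma_qF|}.$$

*Proof.* Write $p_k=p_k(F)$. For each $k$, choose a largest family of disjoint $k$-pairs in $F$, and let $S_k$ be its union. Then $|S_k|=p_k|F|$. By maximality, every $k$-pair in $F$ meets $S_k$.

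For $x=(x_1,\dots,x_q)\in F^q$, define a count and a colour at scale $k$ by
$$N_k(x)=\#\{i:\ x_i\in S_k\},\qquad c_k(x)=\Big(\lfloor x_i/\lambda^k\rfloor\bmod(2q+1)\Big)_{i=1}^q .$$
There are $(2q+1)^q$ possible colours.

Call $x,y\in F^q$ *equivalent* if $\sum_i x_i=\sum_i y_i$ and, for each $i$, the points $x_i$ and $y_i$ lie in the same cell. There are at most $L^q|\Sigma_qF|$ equivalence classes.

**Claim.** *If $x\ne y$ are equivalent, then there is $k\ge K$ with $p_k>0$ such that*
$$N_k(x)+N_k(y)\ge2\qquad\text{and}\qquad c_k(x)\ne c_k(y).$$

To prove this, choose $i$ maximising $\Delta=|x_i-y_i|$, so that $0<\Delta\le\lambda^K$. The coordinate differences sum to zero, so some $j\neq i$ has $|x_j-y_j|\ge\Delta/q$. Let $k$ be the least integer with $\lambda^k\le\Delta/q$. Then $k\ge K$ and $\Delta<q\lambda^{k-1}\le2q\lambda^k$.

Thus $\{x_i,y_i\}$ and $\{x_j,y_j\}$ are both $k$-pairs. Both meet $S_k$, which gives $p_k>0$ and $N_k(x)+N_k(y)\ge2$. The integers $\lfloor x_i/\lambda^k\rfloor$ and $\lfloor y_i/\lambda^k\rfloor$ differ by at least $1$ and at most $2q$, so the colours differ. This proves the claim.

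**The experiment.** For each of the finitely many $k\ge K$ with $p_k>0$, toss a coin that shows heads with probability $p_k$, and draw a uniformly random colour. All these choices are independent. Say that $x\in F^q$ *survives* if the following hold for each such $k$:

* (a) if $N_k(x)=0$, the $k$-th coin shows tails;
* (b) if $N_k(x)\ge1$, the $k$-th colour drawn is $c_k(x)$;
* (c) if $N_k(x)\ge2$, the $k$-th coin shows heads.

Two distinct equivalent tuples cannot both survive. Indeed, take $k$ from the claim. If both counts are positive, then (b) fails for one of the tuples. Otherwise one count is $0$ and the other is at least $2$, and (a) conflicts with (c).

Let $w(x)$ be the probability that $x$ survives. Each class has at most one survivor, so
$$\sum_{x\in F^q}w(x)\le L^q\,|\Sigma_qF|. \tag{4}$$

**The survival probability.** By independence, $w(x)$ is a product with a factor $1-p_k$, $(2q+1)^{-q}$ or $p_k$ for each instance of (a), (b) or (c), respectively, that applies to $x$. It is positive, because (a) never applies when $p_k=1$.

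Now let $x$ be uniformly distributed in $F^q$. Then $N_k(x)$ is binomial with parameters $q$ and $p_k$. So (a), (b) and (c) apply with probabilities at most $1-p_k$, $qp_k$ and $q^2p_k^2$, respectively. Therefore
$$\mathbb E\log\frac1{w(x)}\le\sum_{k\ge K,\ p_k>0}\Big((1-p_k)\log\frac1{1-p_k}+q^2p_k\log(2q+1)+q^2p_k^2\log\frac1{p_k}\Big)\le C\sum_{k\ge K}p_k .$$
The last step uses $t\log(1/t)\le1-t$ for $t=1-p_k$ and for $t=p_k$, where $t\log(1/t)$ is read as $0$ at $t=0$. On the other hand, Jensen's inequality and (4) give
$$\mathbb E\log\frac1{w(x)}\ \ge\ \log\frac1{\mathbb E\,w(x)}\ \ge\ \log\frac{|F|^q}{L^q\,|\Sigma_qF|}.$$
This proves the lemma. ∎

The point of the experiment is that it asks nothing of the coin when $N_k(x)=1$. The large cost $\log(1/p_k)$ is therefore paid only with probability $O(p_k^2)$.

## 3. Many pairs at one scale

A *block* is a finite non-empty interval $I$ of non-negative integers. Put $X_I=\sum_{j\in I}\xi_j\lambda^j$, and let $F_I$ be the set of values of $X_I$. If $\lambda$ is free, then $|F_I|=2^{|I|}$ and $X_I$ is uniformly distributed on $F_I$.

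**Lemma 4.** *Let $\lambda$ be free and let $T>0$. For every sufficiently large integer $\ell$, there is a finite family $\mathcal I$ of disjoint blocks with*
$$\sum_{I\in\mathcal I}p_\ell(F_I)\ge T .$$

*Proof.* Fix an integer $D\ge0$. We apply Lemma 3 to $F=F_{[0,n)}$ with $K=n+D$.

Since $\lambda$ is free, $|F|=2^n$. A sum of $q$ signs takes $q+1$ values, so $|\Sigma_qF|\le(q+1)^n$. Since $F\subset[-n,n]$, we may take $L=3n\lambda^{-n-D}$. Lemma 3 and (2) give
$$C\sum_{k\ge n+D}p_k(F)\ \ge\ n\log\frac{(2\lambda)^q}{q+1}-q\log(3n\lambda^{-D})\ \ge\ 2n-q\log(3n\lambda^{-D}).$$
Fix $n$ so large that the right side is at least $n$. One of the $n$ residue classes modulo $n$ then contributes at least $1/C$ to the sum over $k$. So there is a finite set $\mathcal K$ of integers $k\ge n+D$, all congruent modulo $n$, with
$$\sum_{k\in\mathcal K}p_k(F)\ge\frac1C .$$
Put $D'=\max\mathcal K$. Then $D'>D$, and $D'$ depends only on $D$ and $\lambda$.

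For any $\ell\ge D'$, consider the blocks $I_k=[\ell-k,\ \ell-k+n)$ with $k\in\mathcal K$. They are disjoint and lie in $[\ell-D',\ \ell-D)$. Since $F_{I_k}=\lambda^{\ell-k}F$, equation (3) gives
$$\sum_{k\in\mathcal K}p_\ell(F_{I_k})=\sum_{k\in\mathcal K}p_k(F)\ge\frac1C .$$

Now put $D_0=0$, $D_{i+1}=(D_i)'$ and $h=\lceil CT\rceil$. For $\ell\ge D_h$, each of the $h$ disjoint intervals $[\ell-D_{i+1},\ \ell-D_i)$, $0\le i<h$, contains disjoint blocks that contribute at least $1/C$ in total. Let $\mathcal I$ consist of all these blocks. ∎

## 4. Many pairs force dimension one

Write $\mu=\mu_\lambda$. Given $\beta\in(0,1)$ and $M\ge2$, define the Borel set of points that are *heavy at scale $r$*:
$$G_r=\big\{x\in\mathbb R:\ \mu(B(x,r))>M^{-\beta}\mu(B(x,Mr))\big\}.$$
Heavy points are sparse, so a random walk with about $M^2$ steps of size about $r$ is unlikely to end at one.

**Lemma 5.** *Let $r>0$ and $m=\lceil M^2\rceil$. Let $Y=y+\sum_{i=1}^m\pm u_i$ with independent fair signs, where $y\in\mathbb R$ and $r/2\le u_i\le qr$. Then for every integer $t\ge1$,*
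$$\mathbb P(Y\in G_r)\le\frac{2q^2}{t^2}+16\,t\,M^{\beta-1}.$$

*Proof.* We first recall Erdős's proof of the Littlewood–Offord inequality [E]. Changing one or more signs from minus to plus increases $Y$ by at least $r$. So among the sign choices that put $Y$ in a given half-open interval of length $r$, no set of plus signs contains another. By Sperner's theorem, $Y$ lies in that interval with probability at most
$$2^{-m}\binom m{\lfloor m/2\rfloor}\le\frac1{\sqrt m}\le\frac1M. \tag{5}$$

Next let $W$ be an interval of length $Mr/2$ that meets $G_r$. Choose a maximal set of points $x_1,\dots,x_N\in G_r\cap W$ at mutual distances at least $2r$. The intervals $B(x_i,r)$ are disjoint. Their union $U$ lies in every $B(x_i,Mr)$, because $Mr/2+r\le Mr$. Since each $x_i$ is heavy,
$$\mu(U)=\sum_{i=1}^N\mu(B(x_i,r))>NM^{-\beta}\mu(U),$$
and hence $N<M^\beta$. By maximality, the $N$ intervals $B(x_i,2r)$, each of length $4r$, cover $G_r\cap W$. So (5) gives
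$$\mathbb P(Y\in G_r\cap W)\le4M^{\beta-1}. \tag{6}$$

Finally, $Y$ has mean $y$ and variance at most $mq^2r^2\le2q^2M^2r^2$. By Chebyshev's inequality, $\mathbb P(|Y-y|\ge tMr)\le2q^2/t^2$. Cover $B(y,tMr)$ by $4t$ intervals of length $Mr/2$ and apply (6) to each. ∎

*Proof of Theorem 2.* Let $\beta,\delta\in(0,1)$. Choose an integer $t\ge1$, and then a positive integer $s$, so that $M=\lambda^{-s}$ satisfies $M\ge2$ and
$$\frac2{M^2}+\frac{2q^2}{t^2}+16\,t\,M^{\beta-1}\le\delta. \tag{7}$$
Put $m=\lceil M^2\rceil$. We first show that
$$\mu(G_{\lambda^\ell})\le\delta\qquad\text{for all sufficiently large integers }\ell. \tag{8}$$

Let $r=\lambda^\ell$, and take $\mathcal I$ from Lemma 4 with $T=2m$. For each $I\in\mathcal I$, fix a largest family of disjoint $\ell$-pairs in $F_I$. Call $I$ *paired* if $X_I$ belongs to one of these pairs. These events are independent and have probabilities $p_\ell(F_I)$. The number $Z$ of paired blocks therefore satisfies $\mathbb EZ\ge2m$ and $\operatorname{Var}Z\le\mathbb EZ$. By Chebyshev's inequality,
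$$\mathbb P(Z<m)\le\frac4{\mathbb EZ}\le\frac2{M^2}. \tag{9}$$

Now reveal all signs outside the blocks. For each block $I$, reveal the pair containing $X_I$ if $I$ is paired, and reveal $X_I$ itself otherwise. What is revealed about a block depends only on its own signs, and $X_I$ is uniform on $F_I$. So, conditionally, the variables $X_I$ of the paired blocks are independent, and each is uniform on its pair.

If $Z\ge m$, reveal also $X_I$ for all paired blocks except the first $m$. The two points of an $\ell$-pair are between $r$ and $2qr$ apart. Hence, given everything revealed, $X$ has the law of a variable $Y$ as in Lemma 5. That lemma, together with (9) and (7), gives $\mu(G_r)=\mathbb P(X\in G_r)\le\delta$. This proves (8).

It remains to pass from (8) to the dimension. Put $r_j=M^{-j}=\lambda^{sj}$. Let $\varphi_J(x)$ be the proportion of $j\in\{1,\dots,J\}$ for which $x\in G_{r_j}$. By (8),
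$$\limsup_{J\to\infty}\int\varphi_J\,d\mu\le\delta .$$
We always have $\mu(B(x,r_j))\le\mu(B(x,r_{j-1}))$. If $x\notin G_{r_j}$, we have the stronger bound $\mu(B(x,r_j))\le M^{-\beta}\mu(B(x,r_{j-1}))$. Combining these bounds for $j=1,\dots,J$ gives
$$\mu(B(x,r_J))\le r_J^{\,\beta(1-\varphi_J(x))}.$$
By (1), it follows that $\liminf_J\varphi_J(x)\ge1-\beta^{-1}\dim\mu$ for $\mu$-almost every $x$. Fatou's lemma now gives $1-\beta^{-1}\dim\mu\le\delta$, that is,
$$\dim\mu\ge\beta(1-\delta).$$
Letting $\beta\to1$ and $\delta\to0$, we obtain $\dim\mu=1$. ∎

This completes the proof of Theorem 2, and with it the proof of Theorem 1.

## 5. A remark on weights

This section is not used above. It shows that the proof of Lemma 3 does not depend on the measure on $F$ being uniform.

Let $F$, $K$ and the cells be as in Lemma 3, and let $\nu$ be a probability measure with support $F$. Consider the measures $\nu'\le\nu$ that are non-negative combinations of the measures $\delta_a+\delta_b$, where $\{a,b\}$ is a $k$-pair in $F$. Choose one of largest total mass, and call that mass $p_k(\nu)$.

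The set $S_k=\{a\in F:\nu'(\{a\})=\nu(\{a\})\}$ meets every $k$-pair in $F$, since otherwise $\nu'$ could be increased. Also $\nu(S_k)\le p_k(\nu)$.

Run the same experiment with heads probabilities $\nu(S_k)$, and let $x$ have law $\nu^{\otimes q}$. As before, $w$ has sum at most $1$ on each equivalence class. Writing $H$ for Shannon entropy, Gibbs' inequality and the same computation give
$$H(x\mid\text{class of }x)\le\mathbb E\log\frac1{w(x)}\le C\sum_{k\ge K}p_k(\nu).$$
Let $H(\nu;\text{cells})$ be the entropy of the partition into cells. The class of $x$ has entropy at most $qH(\nu;\text{cells})+\log|\Sigma_qF|$, and $H(x)=qH(\nu)$. Therefore
$$q\big(H(\nu)-H(\nu;\text{cells})\big)\le\log|\Sigma_qF|+C\sum_{k\ge K}p_k(\nu).$$
Up to the choice of distance bands and the constant, this is [O, Lemma 3.2].
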